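\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}

\newcommand\PA{\mathsf{PA}}
\newcommand\ZF{\mathsf{ZF}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\Ztwo{\mathsf{Z}_2}
\newcommand\GB{\mathsf{GB}}
\newcommand\KM{\mathsf{KM}}
\newcommand\ETR{\mathsf{ETR}}
\newcommand\SOR{\mathsf{SOR}}
\newcommand\ACA{\mathsf{ACA}}
\newcommand\RCA{\mathsf{RCA}}
\newcommand\DCA{\Delta^1_1\text{-}\mathsf{CA}}
\newcommand\TR{\mathsf{TR}}
\newcommand\Ind{\mathsf{Ind}}
\newcommand\Inc{\mathsf{Inc}}
\newcommand\Bsf{\mathsf{B}}
\newcommand\Cmp{\mathrm{Cmp}}
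\newcommand\Ord{\mathrm{Ord}}
\newcommand\Lrm{\mathrm{L}}
\newcommand\Vrm{\mathrm{V}}
\newcommand\Nbb{\mathbb{N}}
\newcommand\Tbb{\mathbb{T}}
\newcommand\Ccal{\mathcal{C}}
\newcommand\Gcal{\mathcal{G}}
\newcommand\rest{\mathbin{\upharpoonright}}
\newcommand\cat{{}^\frown}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\godel}[1]{\ulcorner #1\urcorner}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\bit}{bit}
\renewcommand\phi{\varphi}
\renewcommand\epsilon{\varepsilon}

\title[Essential non-tightness]{Essential non-tightness in second-order arithmetic and class theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theory is tight if any two bi-interpretable extensions of it have the same theorems. Freire and Williams showed that the fragments of $\Ztwo$ and $\KM$ with restricted Comprehension are not tight. We show that, above a weak level, no axioms of bounded complexity can repair this. No consistent extension of $\DCA$, with full Induction, by a set of $\Pi^1_n$ sentences is tight. All that is needed is arithmetical transfinite recursion along each ordinal below $\epsilon_0$, and the bound $\epsilon_0$ is exact. Likewise no consistent extension of $\GB+\ETR$, with full $\in$-induction, by a set of $\Pi^1_n$ sentences is tight. Here $\in$-induction cannot be strengthened to second-order Replacement.
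\end{abstract}

\maketitle

\section{Introduction}

Incompatible extensions of a foundational theory often interpret one another. It is much rarer for the two interpretations to undo each other. A \emph{bi-interpretation} is a pair of interpretations such that each of their two compositions is definably isomorphic to the identity. The notion applies both to theories and to individual models, and in this article it never involves parameters.

\begin{definition*}
A theory is \emph{tight} if any two bi-interpretable extensions of it, in its own language, have the same theorems. It is \emph{semantically tight} if any two bi-interpretable models of it are isomorphic.
\end{definition*}

Semantic tightness implies tightness, and both pass to extensions. Visser \cite{Vis} proved that $\PA$ is tight, and Enayat \cite{Ena} did the same for $\ZF$ and second-order arithmetic $\Ztwo$. (For Kelley--Morse class theory $\KM$, see \cite{Ena} together with its corrigendum.) Natural fragments of these theories behave differently, as Freire and Hamkins \cite{FH} found for set theory. Freire and Williams \cite{FW} proved that $\ACA$, $\Pi^1_k\text{-}\mathsf{CA}$ and $\Sigma^1_k\text{-}\mathsf{AC}$ are not tight, although they include full Induction. They proved the same for G\"odel--Bernays class theory $\GB$ and its extensions $\KM_k$ by $\Sigma^1_k$-Comprehension, even with the second-order Replacement schema $\SOR$. On the other side, Gruza, Ko{\l}odziejczyk and {\L}e{\l}yk \cite{GKL} constructed tight proper subtheories of $\PA$, $\ZF$ and $\Ztwo$, including a subtheory of $\Ztwo$ which contains $\ACA$.

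Call a set of sentences \emph{bounded} if it consists of $\Pi^1_n$ sentences for a single $n$. We ask whether the failure of tightness is essential, in the sense that it survives every consistent addition of a bounded set of axioms. The existing constructions do not decide this. Freire and Williams pair a minimum model with a definable Cohen extension of it, and one new axiom can exclude either model. Enayat and {\L}e{\l}yk \cite{EL} treat the consequences of bounded complexity of theories such as $\PA$ and $\ZF$, through models which define the standard cut and hence violate Induction. The work closest to ours is that of Glazer and Meadows \cite{GM}, who consider bounded extensions of Kripke--Platek set theory with Choice and full set induction. They too obtain the second model by forcing, and they prove non-tightness for the theories with a further property, which ensures that the ground model can be recovered.

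We give a construction which uses no forcing and preserves any prescribed bounded set of sentences. Our first result concerns $\omega$-models.

\begin{maintheorem}\label{main:omega}
Let $M$ be an $\omega$-model of $\DCA$, and let $T$ be a bounded set of sentences true in $M$ which belongs to $M$ and is definable there without parameters. There is $W\subseteq\Nbb$ such that for every $Y\subseteq\Nbb$ the theory $\ACA+T$ has infinitely many $\omega$-models, with pairwise different theories, each bi-interpretable with $(\Nbb,W,Y)$.
\end{maintheorem}

For instance $T$ may be the set of all true $\Pi^1_n$ sentences. It follows that bi-interpretability among the completions of $\ACA+T$ is a universal countable Borel equivalence relation, whereas for a tight theory this relation is equality.

We then remove the assumptions on $T$ and locate the exact strength needed. Let $\TR_\alpha$ be the schema of arithmetical transfinite recursion along $\alpha$. Let $\TR^-_{<\epsilon_0}$ consist of the instances of $\TR_\alpha$ without set parameters, for all $\alpha<\epsilon_0$. All of these are provable in $\DCA$, which for us includes full Induction.

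\begin{maintheorem}\label{main:arith}\leavevmode
\begin{enumerate}
\item For each $n$ there are sentences $\chi_0,\chi_1,\ldots$ with the following property. If $T$ is any set of $\Pi^1_n$ sentences consistent with $\ACA+\TR^-_{<\epsilon_0}$, then the theories $\ACA+T+\chi_i$ are consistent, pairwise contradictory, and pairwise bi-interpretable. In particular, no consistent bounded extension of $\DCA$ is tight.
\item For each $\alpha<\epsilon_0$ there is a sentence $\mu$ such that $\ACA+\TR_\alpha+\mu$ has an $\omega$-model and is semantically tight.
\end{enumerate}
\end{maintheorem}

In (1), $T$ need not be sound or recursively enumerable, and it need not be consistent with $\Ztwo$. The arithmetical theorem of \cite{FW} is the case where $T$ is a Comprehension or Choice schema.

In class theory, write $\Ind$ for $\in$-induction for all second-order formulae, and $\ETR$ for Elementary Transfinite Recursion, which is a consequence of $\KM_1$.

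\begin{maintheorem}\label{main:class}\leavevmode
\begin{enumerate}
\item Every consistent bounded extension of $\GB+\ETR+\Ind$ has infinitely many pairwise bi-interpretable completions. In particular, for $k\ge1$ no consistent bounded extension of $\KM_k+\Ind$ is tight.
\item There is a sentence $\mu$ such that $\GB+\ETR+\SOR+\mu$ is semantically tight. This theory is consistent if there is an inaccessible cardinal.
\end{enumerate}
\end{maintheorem}

Part (1) covers each bounded fragment of each consistent extension of $\KM$, whether it asserts large cardinals or says that every class is constructible. It contains the non-tightness theorem of \cite{FW} for class theory except for the clause about $\SOR$, and (2) shows that $\SOR$ cannot be allowed in this generality.

After a review in Section~\ref{sec:review}, Section~\ref{sec:coding} sets up the construction common to both settings. We treat $\omega$-models in Section~\ref{sec:omega}, arbitrary theories of arithmetic in Section~\ref{sec:arith}, and class theory in Section~\ref{sec:class}. Section~\ref{sec:final} lists what remains open.

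\section{Review of the theories and their models}\label{sec:review}

The \emph{base theory} is $\ACA_0$ in arithmetic and $\GB$ in class theory. We include $\ZFC$ for sets in $\GB$, but not Global Choice. Both base theories are finitely axiomatizable, and we measure complexity up to equivalence over them. Let $\Bsf$ be the base theory with its full induction schema, that is, $\ACA$ or $\GB+\Ind$. Our reference for arithmetic is \cite{Sim}.

The numbers of a model, which in class theory are its finite ordinals, form a model $K$ of $\PA$. Finiteness and computability are always meant in the sense of $K$, so indices may be nonstandard. We write $(X)_i$ for the $i$-th slice of $X$, and use a pairing function with $\seq{x,y}\ge x,y$. An expansion $(K,X,\ldots)$ is \emph{inductive} if it satisfies induction for all formulae of its language. This is so whenever the predicates are definable in a model of $\Bsf$.

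We use the usual notations for ordinals below $\epsilon_0$, with $\omega_0=1$ and $\omega_{k+1}=\omega^{\omega_k}$. By Gentzen's argument \cite{Gen}, for each $\alpha<\epsilon_0$ the theory $\ACA$ proves transfinite induction along $\alpha$ for all formulae. It also proves the single sentence that every $\omega_k$ is a well-order, because $\ACA_0$ proves the step from $k$ to $k+1$. The schema $\TR_\alpha$ says, for each arithmetical $\phi$ with parameters, that there is $H$ with
\[
(H)_\beta=\{x:\phi(x,\beta,H\rest\beta)\}\quad\text{for all }\beta<\alpha .
\]
Number parameters remain allowed in $\TR^-_{<\epsilon_0}$. These schemata are $\Pi^1_2$; they are familiar from Friedman's work \cite{Fri}. One proves $\TR_\alpha$ in $\DCA$ by transfinite induction: partial solutions are unique, so at a limit their union is $\Delta^1_1$.

The $\Pi^1_2$ schema $\ETR$ says that first-order recursions, with class parameters, along well-founded class relations have solutions. Given Global Choice it is equivalent to a single sentence \cite{GH}. In $\GB$ well-foundedness is a first-order property, namely the absence of a descending $\omega$-sequence. The schema $\SOR$ yields Separation, $\in$-induction and recursion along $\Ord$ for second-order formulae \cite[Section 4]{FW}.

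When $M$ and $N$ are bi-interpretable we identify $N$ with its copy in $M$. A relation on $N$ is then definable in $M$ if and only if it is definable in $N$.

\begin{lemma}[Visser, Enayat]\label{lem:visser}
Suppose $M$ and $N$ are bi-interpretable, and each is a model of $\ACA$ or an inductive expansion of a model of $\PA$. Then their numbers are definably isomorphic.
\end{lemma}

\begin{proof}
In $M$, send $k$ to the $k$-th successor of the zero of $N$. By induction in $M$ this is an isomorphism onto an initial segment. By induction in $N$ that segment is everything.
\end{proof}

The next lemma lets a model store its $\Pi^1_n$ theory in one definable finite set. It is the familiar use of the second incompleteness theorem from \cite{KL}. Fix $n$ and a partial truth predicate $\pi$, so that the base theory proves $\phi\leftrightarrow\pi(\godel\phi)$ for each $\Pi^1_n$ sentence $\phi$. Let $\Inc$ say that there is a proof of a contradiction from $\Bsf$ and $\Pi^1_n$ sentences satisfying $\pi$. In a model of $\Bsf+\Inc$ let $b$ be the least such proof, and put
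\[
a=\{x<b:\pi(x)\}.
\]
By induction, $a$ is a finite set of the model.

\begin{lemma}\label{lem:inc}
If a set $T$ of $\Pi^1_n$ sentences is consistent with $\Bsf$, then it is consistent with $\Bsf+\Inc$. In every model of $\Bsf+\Inc$ the number $b$ is nonstandard, so a $\Pi^1_n$ sentence $\phi$ holds if and only if $\godel\phi\in a$.
\end{lemma}

\begin{proof}
Suppose $\Bsf+T_0\vdash\neg\Inc$ for a finite $T_0\subseteq T$. This theory proves that the members of $T_0$ satisfy $\pi$, so it proves its own consistency and is inconsistent. A standard $b$ would be a real proof of a contradiction from sentences true in the model.
\end{proof}

\section{Coding into a model}\label{sec:coding}

Everything in this section applies to both settings. We first pass to models which define an enumeration of themselves. Such models can be arranged as the paths through a tree, and we then write information into a path in such a way that its model can read it back.

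\subsection{Definable enumerations}

Regard the language as one-sorted and relational, with predicates for the sorts. A formula $\nu$ \emph{enumerates} $M$ if it defines a surjection from the numbers $K$ of $M$ onto all of $M$. The \emph{diagram} of $M$ is then the set $t\subseteq K$ which codes the pullbacks along $\nu$ of equality and the other basic relations, together with the relation ``$\nu(m)$ is the number $k$''. From $t$ one recovers $M$ as a quotient $N(t)$ of $K$. We write $[m]$ for the object of $N(t)$ named by $m$.

\begin{definition}
A set $t\subseteq K$ is \emph{self-coding}, for $\nu$, if the following hold. The quotient $N(t)$ is well defined and satisfies the base theory. The last relation coded in $t$ is an isomorphism between the numbers of $N(t)$ and $K$. Under this identification, $\nu$ defines $m\mapsto[m]$ in $N(t)$, and $t$ is the diagram of $N(t)$.
\end{definition}

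This is an arithmetical property of $t$. When it holds, $N(t)$ and $(K,t)$ are bi-interpretable, by formulae which depend only on $\nu$. If $(K,t)$ is also inductive, then $N(t)$ satisfies induction on numbers for all formulae.

The following is the counterpart for our two settings of the Definable Countable Enumeration Lemma, which Glazer and Meadows \cite{GM} proved for first-order set theory.

\begin{lemma}\label{lem:enum}
Let $\psi_1,\ldots,\psi_r$ be formulae whose free variables, if any, range over numbers. There is a formula $\nu$ such that every $M\models\Bsf$ defines a self-coding $t$ for which $N(t)\models\Bsf$ and each $\psi_l$ has the same interpretation in $N(t)$ as in $M$.
\end{lemma}

\begin{proof}
In arithmetic, read ``ordinal'' as ``number'' throughout this proof. Let $\Phi$ be a finite set of formulae, written with $\neg,\wedge,\exists$ and closed under subformulae. We require it to contain the $\psi_l$, a sentence axiomatizing the base theory, an atomic formula with distinct variables for each basic relation, and the definitions of the ordinals, their order, the numbers and the arithmetical operations.

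Work in $M$, with constants $c_m$ for $m\in K$. An \emph{instance} is a formula of $\Phi$ with constants put for its free variables. A \emph{pin} is an expression $c_m=\xi$, where $\xi$ is an ordinal of $M$. A \emph{condition} is a finite set of instances, negated instances and pins. It is \emph{realized} if some coded assignment of objects to its constants makes all its members true. Since $\Phi$ is a standard finite set, one formula expresses this.

Start with $p_0=\emptyset$, and obtain $p_{s+1}$ from $p_s$ by the following steps.
\begin{enumerate}
\item Pin the first unused constant to the number $s$.
\item If $s$ codes an instance, add it if the result is realized, and otherwise add its negation.
\item If step (2) added an instance $\exists v\,\phi(v)$, add $\phi(c)$ for the first unused constant $c$.
\item If step (2) added the instance ``$c_m$ is an ordinal'', add the pin $c_m=\xi$ for the least $\xi$ for which the result is realized.
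\end{enumerate}
By the induction schema, $p_s$ is defined and realized for all $s\in K$. Let $p=\bigcup_sp_s$, and let $N$ be its term model. Every finite subset of $p$ is realized, every instance is decided by $p$, and the existential instances in $p$ have witnesses. So by induction on formulae of $\Phi$, an instance holds in $N$ exactly when it is in $p$.

For the same reasons, the pins define an order embedding $\iota$ of the ordinals of $N$ into those of $M$. By step (1) it maps the numbers of $N$ isomorphically onto $K$, and we identify the two. Thus $N$ satisfies the base theory and agrees with $M$ about the $\psi_l$. As $N$ and $\iota$ are definable in $M$, every nonempty definable class of ordinals of $N$ has a least element. Hence $N\models\Bsf$, using ranks in the case of class theory.

We claim that the construction, when carried out inside $N$, makes the same choices. Applying $\iota$ to the pins of a condition $q$ of $N$ gives a condition $\iota(q)$ of $M$. We need two facts, in which all finite sequences exist by induction in $M$.
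\begin{enumerate}
\item[(a)] Each $p_s$ is $\iota(q_s)$ for a condition $q_s$ realized in $N$. Indeed, assign to each constant the object which it denotes.
\item[(b)] If $q$ is realized in $N$, then $\iota(q)$ is realized in $M$. To see this, replace each constant of $q$ by the first constant which denotes its value in the realization. This turns $\iota(q)$ into a subset of some $p_s$, and a realization of $p_s$ then gives one of $\iota(q)$.
\end{enumerate}
In steps (2) and (4) the construction takes the first option which is realized. The option taken in $M$ is available in $N$ by (a), and no earlier one is available in $N$ by (b). So, by induction on $s$, the construction in $N$ produces $q_s$.

Consequently $N$ defines the term model, and it defines the map which sends each ordinal constant to the ordinal it denotes. This map extends definably to all constants. A constant for a set of ordinals denotes the set of the objects denoted by its members, which finishes the case of arithmetic. In class theory every set is coded by a set of ordinals, by Choice. So a set constant $c$ denotes $x$ just in case some constant which codes $c$ in the term model denotes a code for $x$. Finally a class constant denotes the class of the sets denoted by its members. Let $\nu$ be this definition of the denotation of $c_m$, which depends only on $\Phi$, and let $t$ be the resulting diagram of $N$.
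\end{proof}

\subsection{A tree of models}

Fix $\nu$, a sentence $\theta$, and formulae $\alpha(x)$ and $\Cmp(x)$ with a number variable. They will be specified in the applications. For $A\subseteq K$ let
\[
\Ccal(A)=\{t: t\text{ is self-coding},\ N(t)\models\theta,\text{ and }\alpha\text{ defines }A\text{ in }N(t)\}.
\]
Fix also a finite list $\xi_0,\xi_1,\ldots$ of arithmetical formulae about $t$, in which $\xi_0(x)$ says that $N(t)\models\Cmp(x)$. The next lemma is the usual normal form for arithmetical classes; compare \cite[Lemma V.5.4]{Sim}.

\begin{lemma}\label{lem:tree}
There are a tree $\Tbb^A$ of finite sequences of numbers, primitive recursive in $A$, and an arithmetical definition of a function $g_{A,t}$ which computes $t$, such that the following hold in inductive structures. The paths through $\Tbb^A$ are exactly the functions $g_{A,t}$ with $t\in\Ccal(A)$. The value $g_{A,t}(m)$ is a tuple, whose $l$-th entry is nonzero if and only if $\xi_l$ holds of the arguments coded by $m$. For unary $\xi_l$ the argument is $m$ itself.
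\end{lemma}

\begin{proof}
Extend the list by $x\in t$, by the formula $t\in\Ccal(A)$, and by all subformulae, again using only $\neg,\wedge,\exists$. Let the $l$-th entry of $g_{A,t}(m)$ be $0$ if $\xi_l$ fails at $m$. Otherwise let it be $1$, or one more than the least witness if $\xi_l$ is existential.

A function is of this form, with $t\in\Ccal(A)$, exactly when it obeys the following rules. Its values have the right format and are correct for atomic formulae, with $t$ read from the entry for $x\in t$. They respect the connectives. A recorded witness is marked true and all smaller candidates false, and if no witness is recorded then all candidates are marked false. Finally $t\in\Ccal(A)$ is marked true. Any violation is visible in a finite initial segment, so let $\Tbb^A$ consist of the sequences which show none.
\end{proof}

For a path $g=g_{A,t}$ we write $N(g)$ for $N(t)$. Let $\bit(y)$ be $0$ if entry $0$ of the tuple $y$ is zero, and $1$ otherwise. Then $\bit(g(x))$ is the truth value of $\Cmp(x)$ in $N(g)$.

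Let $U^A_e$ be the $e$-th set recursively enumerable in $A$. By the recursion theorem, which holds in every inductive $(K,A)$, there is a primitive recursive function $e(\sigma)$ such that, with $\pos(\sigma)=\seq{e(\sigma),|\sigma|}$,
\begin{equation}\label{eq:fix}
\begin{split}
U^A_{e(\sigma)}=\{\seq i\cat\tau:{}&i<2,\ \tau\in\Tbb^A,\ \tau\text{ is comparable with }\sigma,\\
&\text{and }\bit(\tau(\pos(\sigma)))=i\text{ if }\pos(\sigma)<|\tau|\}.
\end{split}
\end{equation}
So above $\seq1$ lies the tree of attempts to extend $\sigma$ to a model of $\Cmp(\pos(\sigma))$, and above $\seq0$ lies the tree of attempts at its negation. We will choose $\Cmp$ so that it compares these two trees, in the manner of a Rosser sentence.

Each path $g$ carries a binary sequence $D(g)$, defined by
\[
\sigma_0=\emptyset,\qquad D(g)(s)=\bit(g(\pos(\sigma_s))),\qquad\sigma_{s+1}=g\rest(\pos(\sigma_s)+1).
\]

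\begin{definition}
Let $(K,W)$ be inductive and let $A=(W)_0$. Let $\Gcal$ be a nonempty family of pairs $(g,j)$ of $W$-computable functions, with $g$ a path through $\Tbb^A$, whose set of indices is definable in $(K,W)$ without parameters. We call $\Gcal$ \emph{flexible} if for all $(g,j)\in\Gcal$ and $l\in K$ there is $(g',j')\in\Gcal$ which agrees with $(g,j)$ below $l$ and satisfies
\[
\bit(g'(\pos(g\rest l)))\ne\bit(g(\pos(g\rest l))).
\]
\end{definition}

The function $j$ will matter only in class theory. The proof of the next theorem follows the pattern of Friedberg's jump inversion \cite{Frb}. We identify $W$ with its characteristic function.

\begin{theorem}\label{thm:coding}
Suppose $\Gcal$ is flexible. For each $i\in\Nbb$ there is a pair $(g_i,j_i)$, defined in $(K,W)$ by a formula which depends only on $i$ and the definition of $\Gcal$, such that:
\begin{enumerate}
\item every initial segment of $(g_i,j_i)$ is an initial segment of a member of $\Gcal$, so that $g_i$ is a path through $\Tbb^A$;
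\item $D(g_i)=0^i1\cat W$;
\item the models $N(g_i)$ are bi-interpretable with $(K,W)$, and their theories are pairwise different.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z=0^i1\cat W$. By recursion on $s\in K$ we choose a length $l_s$ and an index for some $(g^s,j^s)\in\Gcal$. Begin with $l_0=0$ and the least index. Given stage $s$, put $\sigma_s=g^s\rest l_s$. Take the least index of a member $(g^{s+1},j^{s+1})$ which agrees with $(g^s,j^s)$ below $l_s$ and has $\bit(g^{s+1}(\pos(\sigma_s)))=Z(s)$. One exists by flexibility. Put $l_{s+1}=\pos(\sigma_s)+1$, which exceeds $l_s$.

This is a definable recursion on numbers, so it runs through all of $K$. Its limit $(g_i,j_i)$ agrees with $(g^s,j^s)$ below $l_s$, which gives (1) and (2).

Write $g_i=g_{A,t}$. Then $t$ is definable in $(K,W)$. Conversely $(K,t)$ defines $A$, by evaluating $\alpha$ in $N(t)$. So it defines $g_{A,t}$, and then $Z$ and $W$. Since $(K,t)$ is bi-interpretable with $N(t)$, so is $(K,W)$. One formula defines $Z$ in all the models $N(g_i)$, and the position of the first $1$ in $Z$ tells them apart.
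\end{proof}

\section{Semantic non-tightness in second-order arithmetic}\label{sec:omega}

We compare trees by their ranks along an order which the models believe to be well-founded, although it is not. This is the method of pseudo-well-orders of Harrison \cite{Har}. An earlier coding theorem of a similar kind, for hyperdegrees, is Martin's \cite{Mar}.

Suppose $(A)_0$ is a linear order $\preceq$. A \emph{rank system} for $A$ is a set $H$ such that, for each $\beta$ in the field of $\preceq$,
\begin{equation}\label{eq:rank}
(e,\rho)\in(H)_\beta\iff\rho\in U^A_e\text{ and }\forall\gamma\prec\beta\ \exists y\ (e,\rho\cat\seq y)\in(H)_\gamma.
\end{equation}
The left side is read ``$\rho$ has rank at least $\beta$ in $U^A_e$''. This is an arithmetical recursion, and along a well-order its solution is unique. By \eqref{eq:rank} the sets
\[
S_i(e)=\{\beta:(e,\seq i)\in(H)_\beta\}
\]
are initial segments of the order.

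Say that $\theta$ is \emph{adequate} for $\alpha$ if it implies that $\alpha$ defines a set $A$, that $(A)_0$ is a well-order, and that $A$ has a rank system. In arithmetic we always take an adequate $\theta$, and we let $\Cmp(\seq{e,l})$ say that $S_1(e)\subseteq S_0(e)$ in this rank system. A \emph{seed} is a set $W$ such that, with $A=(W)_0$, the slice $(W)_1$ is a path through $\Tbb^A$ and $(W)_2$ is an infinite descending sequence in $(A)_0$.

\begin{lemma}\label{lem:flip}
If $(K,W)$ is inductive and $W$ is a seed, then the family of all $W$-computable paths through $\Tbb^A$, each paired with the zero function, is flexible.
\end{lemma}

\begin{proof}
The family is definable and contains $(W)_1$. Let $g$ be a member, and put $\sigma=g\rest l$, $e=e(\sigma)$ and $i=\bit(g(\pos(\sigma)))$. Let $H$ be the rank system of $N(g)$. It is computable from the diagram of $N(g)$, hence from $W$. If $i=1$ then $S_1(e)\subseteq S_0(e)$. If $i=0$ this fails, and as both are initial segments the reverse inclusion holds. In either case
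\[
S_i(e)\subseteq S_{1-i}(e).
\]

We first find a $W$-computable descending sequence $\seq{\beta_s:s\in K}$ in $S_i(e)$. If $S_i(e)$ is the whole field, use $(W)_2$. Otherwise there is a least $\gamma_0$ outside it, because $S_i(e)$ is a set of $N(g)$ and $\preceq$ is a well-order there. By \eqref{eq:fix} all the nodes $\rho_s=\seq i\cat(g\rest s)$ lie in $U^A_e$. We have $(e,\rho_0)\notin(H)_{\gamma_0}$. Given $(e,\rho_s)\notin(H)_{\gamma_s}$, \eqref{eq:rank} provides $\gamma_{s+1}\prec\gamma_s$ with $(e,\rho_{s+1})\notin(H)_{\gamma_{s+1}}$, and we find one by search. Put $\beta_s=\gamma_{s+1}$. These all lie below $\gamma_0$, hence in $S_i(e)$.

Now $\beta_0\in S_{1-i}(e)$, so $\rho'_0=\seq{1-i}$ satisfies $(e,\rho'_0)\in(H)_{\beta_0}$. Given $(e,\rho'_s)\in(H)_{\beta_s}$, \eqref{eq:rank} provides an immediate extension $\rho'_{s+1}$ with $(e,\rho'_{s+1})\in(H)_{\beta_{s+1}}$, and again we search. The union of these nodes is $\seq{1-i}\cat g'$ for a $W$-computable $g'$. Every $\rho'_s$ is in $U^A_e$. So by \eqref{eq:fix}, $g'$ is a path through $\Tbb^A$ which extends $\sigma$ and has $\bit(g'(\pos(\sigma)))=1-i$.
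\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:omega}]
Let $\delta$ define $T$ in $M$. Let $A_e$ be the set whose slice $0$ is the $e$-th relation recursively enumerable in $T$ and whose slice $1$ is $T$, and let $\alpha_e$ be its definition from $\delta$. Let $\theta_e$ say that everything satisfying $\delta$ satisfies $\pi$, and that $\alpha_e$ defines a set whose slice $0$ is a well-order and which has a rank system.

Let $Q$ be the set of $e$ for which there is a countable $\omega$-model of $\ACA_0+\theta_e$ in which $\delta$ defines $T$. This set is $\Sigma^1_1$ in $T$. An $\omega$-model of $\DCA$ is closed under hyperarithmetical reducibility \cite[Section VIII.4]{Sim}. So if $(A_e)_0$ is a well-order then $M$ contains its rank system, and $e\in Q$. But the set of indices of well-orders is $\Pi^1_1$-complete relative to $T$, so it is not all of $Q$. Fix $e\in Q$ for which the linear order $(A_e)_0$ is ill-founded.

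Apply Lemma~\ref{lem:enum} to $\alpha_e$, $\theta_e$ and a model witnessing $e\in Q$. We get $\nu$ and a member of $\Ccal(A_e)$, hence a path through $\Tbb^{A_e}$. So there is a seed $W$ with $(W)_0=A_e$, and it remains a seed when $Y$ is added as a further slice. Lemma~\ref{lem:flip} and Theorem~\ref{thm:coding} now give the models. In each of them $\theta_e$ holds and $\delta$ defines $T$, so each satisfies $T$.
\end{proof}

\begin{corollary}
For $T$ as in Main Theorem~\ref{main:omega}, bi-interpretability among the completions of $\ACA+T$ is a universal countable Borel equivalence relation.
\end{corollary}

\begin{proof}
A bi-interpretation is given by finitely many formulae, and these determine either completion from the other. So the relation is Borel with countable classes. By Lemma~\ref{lem:visser}, $\mathrm{Th}(\Nbb,Y)$ and $\mathrm{Th}(\Nbb,Y')$ are bi-interpretable exactly when $Y$ and $Y'$ are arithmetically equivalent. Send $Y$ to the theory of the model $N(g_0)$ built from $W$ and $Y$. On the arithmetic cone above $W$, this is a Borel reduction of arithmetic equivalence to bi-interpretability. Arithmetic equivalence restricted to any arithmetic cone is universal \cite{MSS}.
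\end{proof}

\section{Non-tightness in second-order arithmetic}\label{sec:arith}

An arbitrary consistent theory need not have an $\omega$-model, so we need another source of descending sequences. We will find one below $\omega_c$, for nonstandard $c$.

\subsection{Descending sequences which respect Induction}

Proposition~\ref{prop:gentzen} below is a model-theoretic form of Gentzen's theorem on the unprovability of transfinite induction \cite{Gen}; see \cite{AS} for related constructions. We include a proof of the version we need.

A proper cut $I$ of $K\models\PA$ is \emph{semiregular} if $S\cap I$ is bounded in $I$ for each finite set $S$ of $K$ whose size lies in $I$. We use the theorem of Kirby and Paris \cite{KP}, \cite[Section IX.3]{Sim}, that such a cut, with the traces on it of the finite sets of $K$ as its sets, is a model of $\RCA_0$.

\begin{lemma}\label{lem:cut}
Let $(K,X)$ be countable and inductive, let $c\in K$ be nonstandard, and let $f$ be a definable increasing function with $f(x)\ge2^x$. There is a semiregular cut which contains $c$ and is closed under $f$, and whose model of $\RCA_0$ has an infinite descending sequence below $\omega^\omega$.
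\end{lemma}

\begin{proof}
In $(K,X)$ define $F_0=f$ and $F_{k+1}(x)=F_k^{x+2}(x)$, where the exponent denotes iteration. List the finite sets of $K$ as $S_0,S_1,\ldots$, each infinitely often. Externally we choose nested intervals $[b_m,F_{c-m}(b_m))$, starting from $b_0=c$. Given $b_m$, put $k=c-m-1$. The current interval contains the $b_m+1$ disjoint intervals
\[
[F_k^l(b_m),F_k^{l+1}(b_m)),\qquad1\le l\le b_m+1.
\]
Take one of them as the next interval, choosing it disjoint from $S_m$ if $|S_m|\le b_m$. Then $b_{m+1}\ge f(b_m)$. The cut $I$ determined by the $b_m$ is semiregular and closed under $f$, and $F_c(c)\notin I$.

Consider the following process on pairs, where the displayed summand is the last term of a Cantor normal form:
\[
(\gamma+1,x)\mapsto(\gamma,f(x)),\qquad(\gamma+\omega^{k+1},x)\mapsto(\gamma+\omega^k\cdot(x+2),x).
\]
Each step lowers the ordinal. By induction on $k$ in $(K,X)$, the process leads from $(\gamma+\omega^k,x)$ to $(\gamma,F_k(x))$. So from $(\omega^c,c)$ it reaches the ordinal $0$ only at the pair $(0,F_c(c))$. The model of $\RCA_0$ on $I$ contains $f\rest I$ and can run the same process by primitive recursion. There it never reaches $0$, and this gives the descending sequence.
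\end{proof}

\begin{lemma}[$\RCA_0$]\label{lem:inversion}
Suppose that the Turing jump $Y'$ exists and that $d$ is an infinite descending sequence below $\omega_l$. Then there is an infinite descending sequence $d^*$ below $\omega_{l+1}$ such that $(Y\oplus d^*)'$ exists and is computable from $Y'\oplus d$.
\end{lemma}

\begin{proof}
We build finite descending sequences $\tau_0\subset\tau_1\subset\cdots$ and ordinals $\eta_0\le\eta_1\le\cdots$, all below $\omega_{l+1}$, so that every term of $\tau_s$ is at least $\eta_s+\omega^{d(s)}$. Start with $\tau_0=\emptyset$ and $\eta_0=0$.

At stage $s$ put $\zeta=\eta_s+\omega^{d(s+1)}$, and let $\tau$ be $\tau_s$ followed by $\zeta+\omega^{d(s+1)}$. This is still descending, because $\omega^{d(s+1)}\cdot2<\omega^{d(s)}$. Ask $Y'$ whether there is a finite descending $\rho\supseteq\tau$, with all terms at least $\zeta$, such that machine $s$ halts on input $s$ with oracle $Y\oplus\rho$. If so, let $\tau_{s+1}$ be the least such $\rho$ and put $\eta_{s+1}=\eta_s$. If not, put $\tau_{s+1}=\tau$ and $\eta_{s+1}=\zeta$. In both cases the required lower bound holds at $s+1$.

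The construction is a primitive recursion on a function computable from $Y'\oplus d$, so $d^*=\bigcup_s\tau_s$ exists. Every term of $d^*$ is at least every $\eta_s$. After a negative answer at stage $s$, then, all terms of $d^*$ are at least $\zeta$, and the machine does not halt with oracle $Y\oplus d^*$. Hence $s\in(Y\oplus d^*)'$ exactly when the answer at stage $s$ is positive.
\end{proof}

\begin{proposition}\label{prop:gentzen}
Let $(K,X)$ be inductive and let $c\in K$ be nonstandard. Some structure elementarily equivalent to $(K,X,c)$ has an inductive expansion by an infinite descending sequence below $\omega_c$.
\end{proposition}

\begin{proof}
We may assume that $K$ is countable. Fix a sentence $u$ true in $(K,X,c)$ and a standard $r$. By compactness it is enough to find a model of $u$ with a descending sequence $d$ below $\omega_c$ and induction for $\Sigma_r(X,d)$ formulae.

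Choose $f$ to bound the least witnesses for enough formulae that the following holds: every cut $I\ni c$ closed under $f$ satisfies $u$, and for $l\le r$ the set $X^{(l)}\cap I$ is the $l$-th jump of $X\cap I$ in the sense of $I$. Take $I$ from Lemma~\ref{lem:cut} and work in its model of $\RCA_0$. It contains these jumps, and it contains a descending sequence $d_0$ below $\omega_2$.

Applying Lemma~\ref{lem:inversion} $r$ times, we get descending sequences $d_l$ below $\omega_{l+2}$ with
\[
(X^{(r-l-1)}\oplus d_{l+1})'\le_{\mathrm T}X^{(r-l)}\oplus d_l\qquad(l<r).
\]
By induction on $l$ it follows that $(X^{(r-l)}\oplus d_l)^{(l)}$ exists. In particular $(X\oplus d_r)^{(r)}$ exists, so $\Sigma_r(X,d_r)$ formulae define sets of the model and satisfy induction. Finally $\omega_{r+2}\le\omega_c$.
\end{proof}

\subsection{Non-tightness of bounded extensions}

\begin{proof}[Proof of Main Theorem~\ref{main:arith}(1)]
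We may assume $n\ge2$. In a model of $\ACA+\Inc$ let $a$ and $b$ be as in Lemma~\ref{lem:inc}. Let $A_k$ be the set whose slice $0$ is the order of the notations below $\omega_k$ and whose slice $1$ is $a$. The set $A_0$ has a rank system by arithmetical Comprehension. So by Induction there is a largest $c\le b$ such that $A_c$ has one. Let $\alpha$ be this definition of $A_c$. Let $\theta$ be the conjunction of $\Inc$ with the three statements required for adequacy. Note that $\ACA+\Inc$ proves $\theta$. Take $\nu$ from Lemma~\ref{lem:enum} for $\alpha$ and $\theta$. None of these choices depends on $T$.

Let $P$ be the theory of the inductive structures $(K,W)$ in which $W$ is a seed. By Lemma~\ref{lem:flip} and Theorem~\ref{thm:coding}, a fixed formula defines in each model of $P$ a path $g_i(W)$, whose model satisfies $\ACA$. Let $\chi_i$ be the following sentence.
\begin{quote}
The formula $\nu$ enumerates the universe. If $t$ is the diagram and $A$ is the set defined by $\alpha$, then $D(g_{A,t})=0^i1\cat W$ where $W$ is a seed, and $g_{A,t}=g_i(W)$.
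\end{quote}
Here $t$, $g_{A,t}$ and $W$ abbreviate formulae, and need not be sets of the model. The $\chi_i$ contradict one another over $\ACA$.

If $(K,W)\models P$, then $N(g_i(W))$ satisfies $\ACA+\chi_i$ and the seed decoded in it is $W$. Conversely, a model of $\ACA+\chi_i$ defines a model $(K,W)$ of $P$, and $\nu$ gives an isomorphism from $N(g_i(W))$ onto it. So each $\ACA+\chi_i$ is bi-interpretable with $P$. Moreover it proves $\Inc$, and it proves that $\alpha$ defines $(W)_0$. By Lemma~\ref{lem:inc}, a $\Pi^1_n$ sentence $\phi$ therefore corresponds to the sentence $\godel\phi\in((W)_0)_1$, whatever $i$ is. Hence all the theories $\ACA+T+\chi_i$ are bi-interpretable with
\[
P_T=P+\{\godel\phi\in((W)_0)_1:\phi\in T\}.
\]

It remains to see that $P_T$ is consistent. By Lemma~\ref{lem:inc} there is a model $M$ of $\ACA+\TR^-_{<\epsilon_0}+T+\Inc$. For standard $k$ the rank system for $A_k$ is defined by a recursion along $\omega_k$ whose only parameter is a code for $a$, so it exists in $M$. As $b$ is nonstandard, so is $c$. Put $A=A_c$. By Lemma~\ref{lem:enum}, $M$ defines some $t\in\Ccal(A)$, and hence a path $g$ through $\Tbb^A$. Apply Proposition~\ref{prop:gentzen} to $(K,A\oplus g,c)$. In the resulting structure $g$ is still a path, $(A)_0$ is still the order below $\omega_c$, and $(A)_1$ still contains the codes of the members of $T$. With the descending sequence, these form a seed and give a model of $P_T$.
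\end{proof}

\subsection{Tightness below \texorpdfstring{$\epsilon_0$}{epsilon 0}}

A short jump hierarchy determines its own model. The argument is an easy variant of Enayat's for $\Ztwo$; compare also the use of truth theories in \cite{GKL}.

\begin{proof}[Proof of Main Theorem~\ref{main:arith}(2)]
Choose $\delta<\epsilon_0$ which is closed under addition and exceeds $\omega\cdot(\alpha+1)$. Let $\mu$ say that for each $\beta<\delta$ the jump hierarchy $H_\beta$ of length $\beta$ over $\emptyset$ exists, and that every set is computable from one of these. The sets computable from the true $H_\beta$, for $\beta<\delta$, form an $\omega$-model of $\ACA+\mu$. It satisfies $\TR_\alpha$, since an arithmetical recursion along $\alpha$ with parameter $X$ has a solution computable from $X^{(\omega\cdot(\alpha+1))}$.

Let $M$ and $N$ be bi-interpretable models of $\ACA+\mu$, and identify their numbers by Lemma~\ref{lem:visser}. For $\beta<\delta$, the hierarchies $H_\beta^M$ and $H_\beta^N$ are both definable in $M$ and obey the same recursion. They are equal, because $M$ satisfies transfinite induction along $\delta$ for all formulae. In each model the sets are exactly those computable from these hierarchies. So $M\cong N$.
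\end{proof}

\section{Non-tightness in class theory}\label{sec:class}

In class theory Theorem~\ref{thm:coding} by itself preserves only induction on numbers. To preserve $\in$-induction we carry along a map of each model's ordinals into those of the first model. The trees become proper classes, and we use $\ETR$ to compare them directly.

\subsection{Non-tightness with \texorpdfstring{$\in$}{epsilon}-induction}

By a \emph{class tree} we mean a nonempty class of finite sequences from $\omega\times\Ord$ which is closed under initial segments. A \emph{map} of class trees is a class function preserving lengths and initial segments.

\begin{lemma}[$\GB+\ETR$]\label{lem:compare}
Of any two class trees, one maps into the other.
\end{lemma}

\begin{proof}
Call them $S$ and $S'$. If $S'$ has an infinite branch, map $S$ into that branch. Otherwise $S'$ is well-founded, and recursion along it gives a class $R\subseteq S\times S'$ such that $R(x,y)$ holds exactly when each child $x'$ of $x$ has $R(x',y')$ for some child $y'$ of $y$.

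If $R(\emptyset,\emptyset)$ holds, define $F\colon S\to S'$ by recursion on length, always choosing the least child which maintains $R(x,F(x))$. If it fails, define $G\colon S'\to S$ maintaining $\neg R(G(y),y)$: take the least child $x'$ of $G(y)$ such that $\neg R(x',y')$ for all children $y'$ of $y$, and send all of them to $x'$. Both maps are first-order definable from $R$, $S$ and $S'$.
\end{proof}

Let $T$ be a set of $\Pi^1_n$ sentences which includes $\ETR$ and is consistent with $\GB+\Ind$. By Lemma~\ref{lem:inc} take $M\models\GB+\Ind+T+\Inc$. Let $\alpha$ be the definition of the finite set $a$, and let $A$ be its value in $M$. Let $\theta$ say that $\Inc$ holds, that $\alpha$ defines a set, and that Lemma~\ref{lem:compare} is true. Take $\nu$ from Lemma~\ref{lem:enum} for $\alpha$ and $\theta$.

In a model enumerated by $\nu$, let $o(m)$ be $\nu(m)$ if this is an ordinal, and $0$ otherwise. Write a sequence from $\omega\times\Ord$ as a pair $(\tau,u)$. Let $S_i(e,l)$ consist of the $(\tau,u)$ such that
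\begin{itemize}
\item $\seq i\cat\tau\in U^A_e$, where $A$ is the set defined by $\alpha$;
\item $u(m)=o(m)$ for all $m<\min(l,|\tau|)$;
\item $u(m)<u(m')$ whenever $\seq{m,m'}<|\tau|$ and entry $2$ of $\tau(\seq{m,m'})$ is nonzero.
\end{itemize}
Given induction on numbers, $o\rest l$ is a set, and so $S_i(e,l)$ is a class. Let $\Cmp(\seq{e,l})$ say that $S_1(e,l)$ maps into $S_0(e,l)$.

Now form $\Tbb^A$ as in Lemma~\ref{lem:tree}. We let $\xi_1(m)$ say that $[m]$ is an ordinal, and $\xi_2(m,m')$ that $[m]$ and $[m']$ are ordinals with $[m]<[m']$. We also put on the list ``$[y]$ is the sequence $[x]$ followed by the pair $([z],[w])$'' and ``$[f]$ is a class function sending $[x]$ to $[y]$''. Lemma~\ref{lem:enum} gives a path $g_*$ whose model $N_*$ satisfies $\GB+\Ind$. Let $W$ have the slices $A$ and $g_*$. It is definable in $N_*$, so $(K,W)$ is inductive.

Let $\Gcal$ consist of the pairs $(g,j)$ of $W$-computable functions such that $g$ is a path through $\Tbb^A$ and
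\begin{enumerate}
\item[($*$)] if $[m]$ is an ordinal of $N(g)$ then $j(m)$ names an ordinal of $N_*$, and otherwise $j(m)=0$; and if $[m]<[m']$ are ordinals of $N(g)$ then $[j(m)]<[j(m')]$ in $N_*$.
\end{enumerate}

\begin{lemma}\label{lem:classflip}
The family $\Gcal$ is flexible.
\end{lemma}

\begin{proof}
It is definable, and it contains $g_*$ paired with the identity on names of ordinals. Let $(g,j)\in\Gcal$, and put $\sigma=g\rest l$, $e=e(\sigma)$ and $i=\bit(g(\pos(\sigma)))$. The model $N(g)$ has a map
\[
F\colon S_i(e,l)\to S_{1-i}(e,l).
\]
This is what $\Cmp$ says if $i=1$, and it follows from Lemma~\ref{lem:compare} if $i=0$.

By induction on $s\in K$, the pair $(g\rest s,o\rest s)$ is an element of $N(g)$. It lies in $S_i(e,l)$, by \eqref{eq:fix} and because $\nu(m)=[m]$. The images of these pairs under $F$ form a branch $(g',u')$ through $S_{1-i}(e,l)$. By \eqref{eq:fix} again, $g'$ is a path through $\Tbb^A$ which extends $\sigma$ and has $\bit(g'(\pos(\sigma)))=1-i$.

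Using the relations recorded in $g$, we can search in turn for names of $(g\rest s,o\rest s)$, of its image under $F$, and of the last entries of that image. So $g'$ is $W$-computable, and so is some function $v$ with $[v(m)]=u'(m)$ in $N(g)$. If $m<l$ and $[m]$ is an ordinal of $N(g)$, then $u'(m)=[m]$, and we take $v(m)=m$.

Put $j'(m)=j(v(m))$ if $m$ names an ordinal of $N(g')$, and $j'(m)=0$ otherwise. If $[m]<[m']$ are ordinals of $N(g')$, then $u'(m)<u'(m')$ in $N(g)$. So $(g',j')$ inherits $(*)$ from $(g,j)$. Since $g$ and $g'$ agree below $l$, they agree on which $m<l$ name ordinals. Hence $j'$ agrees with $j$ below $l$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:class}(1)]
Take the pairs $(g_i,j_i)$ from Theorem~\ref{thm:coding}. Each instance of $(*)$ involves finitely many values of the pair, so $(g_i,j_i)$ satisfies $(*)$. Consider a nonempty class of ordinals definable in $N(g_i)$ with parameters. The set of their names is definable in $N_*$, as is $j_i$. By $\Ind$ in $N_*$, one of these names $m$ has $[j_i(m)]$ least. Then $[m]$ is the least member of the class. Using ranks, $N(g_i)\models\Ind$.

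Thus $N(g_i)$ satisfies $\GB+\Ind+\Inc$ and defines the same set $a$ as $M$ does. By Lemma~\ref{lem:inc} it satisfies $T$. The theories of the $N(g_i)$ are pairwise different, and each is bi-interpretable with the theory of $(K,W)$.
\end{proof}

\subsection{Tightness with second-order Replacement}

We describe a least model of $\ETR$ over its sets, in the spirit of the minimum $\beta$-model of Williams \cite{Wil}. The comparison of the sets follows Enayat's argument for $\ZF$.

\begin{proof}[Proof of Main Theorem~\ref{main:class}(2)]
Fix finitely many instances of first-order Comprehension and of $\ETR$ which imply all the others, given $\Vrm=\Lrm$ and the remaining axioms of $\GB$. For a class $E$ let $E^+$ be the class with the following slices, under some fixed indexing: $E$ itself, the slices of $E$, and the classes whose existence these instances assert when their class parameters are slices of $E$. Since well-foundedness is first-order, so is the relation $F=E^+$. Put $E_0=\emptyset$ and $E_{m+1}=E_m^+$. Let $\mu$ say that $\Vrm=\Lrm$, that $\seq{E_0,\ldots,E_m}$ exists for every number $m$, and that every class is a slice of some $E_m$.

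If $\kappa$ is inaccessible, work in $\Lrm$ and build the $E_m$ over $\Lrm_\kappa$, which is correct about well-foundedness. Their slices give a model of $\GB+\ETR+\mu$. It satisfies $\SOR$ because $\kappa$ is inaccessible.

Now let $M$ and $N$ be bi-interpretable models of $\GB+\ETR+\SOR+\mu$. By $\mu$, each defines a surjection from its ordinals onto all of its objects, and hence onto the other model. Both classes of ordinals are well-ordered with respect to definable classes. So second-order recursion in $M$ gives a definable isomorphism between one of them and an initial segment of the other. If the segment were proper, one of the models would define a surjection from an ordinal onto $\Ord$, contrary to $\SOR$. We may therefore identify their ordinals.

By second-order Separation, $M$ and $N$ have the same binary relations on each ordinal. Every set is the collapse of a point in a well-founded extensional relation on an ordinal, so the identification extends definably to their sets.

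Next, two definable solutions to the same recursion along a well-founded relation are equal. Otherwise the points where they differ would include no minimal one, and choosing $\Lrm$-least predecessors would give a descending $\omega$-sequence, which is a set by $\SOR$. By induction on $m$ we get $E_m^M=E_m^N$. So the models have the same classes too.
\end{proof}

\section{Final remarks}\label{sec:final}

Freire and Williams offered their theorems as evidence that tightness requires the whole of $\Ztwo$ or $\KM$. The examples of \cite{GKL} show that this cannot be literally true of $\Ztwo$. Main Theorem~\ref{main:arith} gives a form of it which is true: a consistent tight theory containing $\DCA$ needs axioms of unbounded complexity beyond those of the Induction schema. By compactness, a tight theory $\ACA+T$ with $T$ bounded must refute $\TR_\alpha$ for some $\alpha<\epsilon_0$, and no smaller bound on $\alpha$ is possible.

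The picture in class theory is less complete. We have not shown that $\ETR$ is the weakest hypothesis for Main Theorem~\ref{main:class}(1). The analogy with arithmetic suggests that recursion along the class well-orders below $\epsilon_{\Ord+1}$ should suffice. It would also be good to know exactly which bounded extensions of $\GB+\SOR$ are tight, since both behaviors occur.

Finally, every model built here defines an enumeration of its own sets of numbers, and so violates Comprehension for a formula without parameters. Our method therefore does not decide whether $\ACA$ with full parameter-free Comprehension is tight.

\end{document}
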